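\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the characterization\\ of sets resilient to erosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sbs}{\subset}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
Pegden determined which subsets of $\R^n$ are similar to one of their own
erosions. We give a short, self-contained proof of his whole
characterization. The original proof for convex sets has three separate
parts, according as the similarity decreases, preserves or increases
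distances. We replace them by one pair of inequalities, which in the limit
becomes one linear equation for the supporting half-spaces. Convexity, where
it is forced, comes from the parallelogram law.
\end{abstract}

\section{Introduction}

Write $B(r,x)$ and $\bar B(r,x)$ for the open and closed balls with radius
$r>0$ and center $x$. The \emph{erosion} of $X\sbs\R^n$ by $r$ is
\[
  e_r(X)=\{x : B(r,x)\sbs X\}.
\]
Pegden \cite{peg} asked and answered the following question:
\textbf{For which sets $X$ is there a similarity $\sigma$ of $\R^n$ with
$e_r(X)=\sigma(X)$?} He calls such sets \emph{resilient to erosion by the
radius $r$}. Discs and triangles are resilient for small $r$, while a
$1\times2$ rectangle never is. Our purpose is to give a simpler proof of his
answer.

We leave aside the trivial sets $X=\varnothing$ and $X=\R^n$ throughout. Any
other resilient set is closed, because erosions are, and contains a ball,
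because its erosion is nonempty. Accordingly, a \emph{convex body} will mean a
closed convex set with nonempty interior, bounded or not. At each boundary
point $x$ a convex body has a \emph{supporting half-space}: it is contained in
$\{z:\ip{u}{z-x}\le0\}$ for some unit vector $u$, an \emph{outer normal} at
$x$. This is the only result of convex geometry that we take for granted. When
$u$ is unique, both $x$ and the half-space are called \emph{regular}.

\begin{definition}
A closed ball contained in a convex body is \emph{inscribed} if it touches
the boundary of every regular supporting half-space of the body.
\end{definition}

For bounded sets, the answer reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{peg}}]\label{t.bounded}
Let $r>0$. The bounded sets resilient to erosion by $r$ are exactly the
bounded convex bodies having an inscribed ball of radius greater than $r$.
\end{theorem}

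\noindent\textbf{Proof idea (for convex sets):}
Put the origin at the fixed point of $\sigma$, so that $\sigma=\alpha Q$ with
$\alpha<1$ and $Q$ orthogonal. Then $\sigma^k(X)$ is the erosion of $X$ by a
radius $r_k$ which tends to $R=r/(1-\alpha)$. If $x$ is a regular point with
outer normal $u$, the ball $\bar B(r_k,\sigma^kx)$ touches the boundary of $X$
from inside, in the direction $Q^ku$. The supporting half-space at the point
of contact contains $x$, and the supporting half-space at $x$ contains the
ball. In symbols,
\[
  \ip{Q^ku}{x-\sigma^kx}\ \le\ r_k\ \le\ \ip{u}{x-\sigma^kx}.
\]
Letting $k\to\infty$ in such a way that $Q^k$ tends to the identity $I$, we
get $\ip ux=R$. So $\bar B(R,0)$ is inscribed.

\vspace{1em}

Once divided by $r_k$, these inequalities can be passed to the limit whatever
the scaling factor $\alpha$ is, and whether or not $X$ is bounded or $\sigma$
has a fixed point. The result is Lemma~\ref{l.main}, a single equation
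describing all convex resilient sets. For $\alpha<1$ it says that there is an
inscribed ball (Theorem~\ref{t.dec}), for $\alpha>1$ that there is an
exscribed ball (Theorem~\ref{t.inc}), and for $\alpha=1$ that the boundary has
constant slope (Theorem~\ref{t.iso}). Nonconvex sets occur only for
$\alpha>1$, where the resilient sets are the erosions of scale-invariant sets
(Theorem~\ref{t.scale}). Together these theorems make up the characterization
in \cite{peg}.

We know of no proof of this characterization other than Pegden's, but special
cases belong to the theory of inner parallel bodies, as erosions of convex
bodies are usually called. If $X$ is assumed compact and convex, and $\sigma$
is assumed to be a homothety, Theorem~\ref{t.bounded} is a classical property
of tangential bodies \cite[Lemma 3.1.14]{sch}. For compact convex $X$, one can
also dispose of the rotation by the monotonicity of the isoperimetric quotient
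under erosion, with its equality case. That result is due to Domokos and
L\'angi \cite{dl}; see \cite{hs} for a gap in its first proof and \cite{cra}
for another proof. This route needs Brunn--Minkowski theory and finite volume.

In \cite{peg} the rotation is the main obstacle. It is overcome three times,
once for each type of similarity, by using a fixed point or an invariant axis
of $\sigma$ and cutting a supporting hyperplane off from $X$ with nearly
parallel ones. The inequalities above replace those three arguments, along
with the preparatory results on dense subsets of the sphere and on the
position of the fixed point. Several ingredients are still Pegden's: iterating
$\sigma$, using the recurrence of its rotational part, passing from a regular
point of an erosion to a nearest boundary point of $X$, the easy `if'
directions, and the choice of the set $W$ in Section~\ref{s.nonconvex}. We
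prove everything that we use from his paper.

\section{The bounded case}\label{s.bounded}

Boundedness will play no role until the last lines of this section. Directly
from the definition, erosion commutes with arbitrary intersections, and
\begin{equation}\label{e.rules}
  e_s(e_t(X))=e_{s+t}(X),\qquad \sigma(e_t(X))=e_{\alpha t}(\sigma(X)).
\end{equation}
Here and below, $\alpha$ denotes the scaling factor of the similarity
$\sigma$. Induction on $k$ now gives:

\begin{observ}\label{o.iterate}
Suppose that $e_r(X)=\sigma(X)$. For $k\ge1$ put
\[
  r_k=r(1+\alpha+\dots+\alpha^{k-1}),\qquad
  t_k=r_k/\alpha^k=r(\alpha^{-1}+\dots+\alpha^{-k}).
\]
Then $\sigma^k(X)=e_{r_k}(X)$ and $X=e_{t_k}(\sigma^{-k}(X))$.\qed
\end{observ}

The next fact is standard; we include a proof for completeness.

\begin{observ}\label{o.regular}
Every point outside a convex body $X$ lies outside some regular supporting
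half-space of $X$.
\end{observ}

\begin{proof}
Take the point to be $0$. Choose a closed ball $B$ in the interior of $X$, and
the least $\lambda\ge0$ with $\lambda B\sbs X$. Then $0<\lambda<1$, and
$\lambda y$ is a boundary point of $X$ for some $y\in B$. A supporting
half-space $H$ at $\lambda y$ must be tangent to $\lambda B$ there, so it is
unique. Since $y$ is interior to $H$ and $\lambda y$ is not, $0\notin H$.
\end{proof}

Pegden proves the following lemma by means of an auxiliary invariant, the
ball-convexity of $X$ \cite[Lemma 2.3]{peg}. We also use large balls, but it
is quicker to test the convexity of $e_r(X)$ than that of $X$. The computation
is the familiar one showing that squared distance functions are semiconcave.

\begin{lemma}\label{l.convex}
If $e_r(X)=\sigma(X)$ and $\alpha\le1$, then $X$ is a convex body.
\end{lemma}

\begin{proof}
Let $x,y\in e_r(X)$ have midpoint $m$, and let $0<s<r$. By
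Observation~\ref{o.iterate}, every $z\notin\sigma^{-k}(X)$ is at distance at
least $t_k+r$ from both $x$ and $y$, so
\[
  \abs{z-m}^2=\tfrac12\abs{z-x}^2+\tfrac12\abs{z-y}^2-\tfrac14\abs{x-y}^2
  \ \ge\ (t_k+r)^2-\tfrac14\abs{x-y}^2 .
\]
As $\alpha\le1$, we have $t_k\to\infty$, and the right side exceeds
$(t_k+s)^2$ for large $k$. Hence $m\in e_{t_k+s}(\sigma^{-k}(X))=e_s(X)$. This
holds for all $s<r$, so $m\in e_r(X)$. The closed set $e_r(X)=\sigma(X)$ is
therefore convex, and so is $X$.
\end{proof}

We come to the main step.

\begin{lemma}\label{l.main}
Let $X$ be a convex body and let $r,\alpha>0$. There is a similarity $\sigma$
with scaling factor $\alpha$ and $e_r(X)=\sigma(X)$ if and only if there is a
vector $v$ such that
\begin{equation}\label{e.main}
  \ip{u}{(1-\alpha)x-v}=r
\end{equation}
whenever $x$ is a regular point of $X$ and $u$ is its outer normal.
\end{lemma}

\begin{proof}
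Equation \eqref{e.main} says that the map $z\mapsto\alpha z+v$ carries the
half-space $H=\{z:\ip{u}{z-x}\le0\}$ to $e_r(H)$. By
Observation~\ref{o.regular}, these half-spaces have intersection $X$. So if
\eqref{e.main} holds for all of them, the map carries $X$ to $e_r(X)$.

Conversely, let $e_r(X)=\sigma(X)$, where $\sigma(z)=\alpha Qz+b$ with $Q$
orthogonal. We claim that for every regular point $x$ with outer normal $u$,
and every $k\ge1$,
\begin{equation}\label{e.squeeze}
  \ip{Q^ku}{x-\sigma^kx}\ \le\ r_k\ \le\ \ip{u}{x-\sigma^kx}.
\end{equation}
Indeed, $y=\sigma^kx$ is a boundary point of $\sigma^k(X)=e_{r_k}(X)$, and
$Q^ku$ is the only outer normal there. In particular, $\bar B(r_k,y)$ lies in
$X$ and meets its boundary. The right inequality holds because $y+r_ku\in X$.
A supporting half-space of $X$ at a point of contact is tangent to the ball,
so it has the form $H'=\{z:\ip{u'}{z-y}\le r_k\}$ with $\abs{u'}=1$. Then
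$e_{r_k}(H')$ supports $e_{r_k}(X)$ at $y$, which forces $u'=Q^ku$. The left
inequality now holds because $x\in H'$.

The powers of $Q$ have a convergent subsequence $Q^{k_j}$, and then
$Q^{k_{j+1}-k_j}\to I$. Thus $Q^k\to I$ along some sequence of positive
integers $k$. Since $\sigma^k(0)=\sum_{i=0}^{k-1}\alpha^iQ^ib$ has length at
most $\abs b\,r_k/r$, we may also assume that $(r/r_k)\,\sigma^k(0)$ tends to
some vector $v$. These choices do not depend on $x$. Using
$r(1-\alpha^k)=(1-\alpha)r_k$ and $r/t_k\le\alpha$, we find that along this
sequence
\[
  \frac r{r_k}\,(x-\sigma^kx)
  =(1-\alpha)x+\frac r{t_k}\,(x-Q^kx)-\frac r{r_k}\,\sigma^k(0)
  \ \longrightarrow\ (1-\alpha)x-v .
\]
Multiplying \eqref{e.squeeze} by $r/r_k$ and taking the limit gives
\eqref{e.main}.
\end{proof}

All that is left in the convex case is to interpret \eqref{e.main}. When
$\alpha\ne1$, the substitution $v=(1-\alpha)p$ turns it into
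\begin{equation}\label{e.center}
  \ip{u}{x-p}=\frac r{1-\alpha}.
\end{equation}
The left side is the signed distance from $p$ to the boundary of the
supporting half-space at $x$, counted as positive when $p$ is inside.

\begin{theorem}[{\cite[Theorem 2.8]{peg}}]\label{t.dec}
Let $r>0$. A set $X$, bounded or not, satisfies $e_r(X)=\sigma(X)$ for a
distance-decreasing similarity $\sigma$ exactly when it is a convex body
having an inscribed ball of radius greater than $r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l.convex} we may assume that $X$ is a convex body, and apply
Lemma~\ref{l.main}. For $\alpha<1$, equation \eqref{e.center} says that the
closed ball of radius $R=r/(1-\alpha)$ about $p$ lies in each regular
supporting half-space and touches its boundary. By
Observation~\ref{o.regular}, this means that it is inscribed. As $\alpha$ runs
through $(0,1)$, the radius $R$ runs through $(r,\infty)$.
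\end{proof}

If $X$ is bounded, then $\diam e_r(X)\le\diam X-2r$, so only $\alpha<1$ is
possible. This proves Theorem~\ref{t.bounded}.\qed

\section{The general convex case}\label{s.convex}

The other two kinds of convex resilient sets come from the same equation.
Following \cite{peg}, call $\bar B(R,p)$, with $R>0$, an \emph{exscribed ball}
of a convex body if the distance from $p$ to each regular supporting
half-space is $R$.

\begin{theorem}[{\cite[Theorem 3.1]{peg}}]\label{t.inc}
Let $r>0$. The convex bodies $X$ with $e_r(X)=\sigma(X)$ for a
distance-increasing similarity $\sigma$ are exactly those having an exscribed
ball.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{peg}}]\label{t.iso}
Let $r>0$. A set $X$ is congruent to $e_r(X)$ exactly when it is a convex body
whose outer normals at regular points all make the same angle
$\theta\ne\frac\pi2$ with some fixed unit vector $w$.
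\end{theorem}

In \cite{peg} the last condition is phrased in terms of dihedral angles with a
fixed hyperplane, here $w^\perp$. These angles have to be measured between
oriented normals, as they are in the proof given there; otherwise a slab would
qualify.

\subsubsection*{Proof of Theorem \ref{t.inc}}
For $\alpha>1$, equation \eqref{e.center} says that $p$ lies outside each
regular supporting half-space, at distance $R=r/(\alpha-1)$ from it. As
$\alpha$ runs through $(1,\infty)$, the radius $R$ runs through $(0,\infty)$.
Now apply Lemma~\ref{l.main}.\qed

\subsubsection*{Proof of Theorem \ref{t.iso}}
By Lemma~\ref{l.convex} we may assume that $X$ is a convex body, and apply
Lemma~\ref{l.main}. For $\alpha=1$, equation \eqref{e.main} reads $\ip uv=r$.
If it holds, all the normals $u$ make the same acute angle with $v$.
Conversely, given $w$ and $\theta$, it holds with $v=rw/\cos\theta$.\qed

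\section{The nonconvex case}\label{s.nonconvex}

By Lemma~\ref{l.convex}, a nonconvex resilient set has $\alpha>1$, so the next
theorem completes the characterization. A set $W$ with $\sigma(W)=W$, where
$\alpha>1$, is called \emph{scale-invariant} under $\sigma$. We use the same
set $W$ as Pegden, with compactness in place of his construction of a Cauchy
sequence.

\begin{theorem}[{\cite[Theorem 4.6]{peg}}]\label{t.scale}
Let $\sigma$ have scaling factor $\alpha>1$, let $r>0$, and put
$R=r/(\alpha-1)$. The sets $X$ with $e_r(X)=\sigma(X)$ are exactly the sets
$e_R(W)$ with $W$ scale-invariant under $\sigma$.
\end{theorem}

\begin{proof}
If $\sigma(W)=W$, then \eqref{e.rules} and $\alpha R=R+r$ give
\begin{equation}\label{e.W}
  \sigma(e_R(W))=e_{R+r}(W)=e_r(e_R(W)),
\end{equation}
which is one direction.

For the other, let $e_r(X)=\sigma(X)$. Then $\sigma(X)$ lies in the interior
of $X$, so each of $X,\sigma^{-1}(X),\sigma^{-2}(X),\dots$ lies in the
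interior of the next. Their union $W$ is therefore scale-invariant, and any
compact subset of $W$ lies in $\sigma^{-k}(X)$ for all large $k$. Recall that
$X=e_{t_k}(\sigma^{-k}(X))$, and note that $t_k$ increases to $R$.

If $x\in X$, then $B(t_k,x)\sbs W$ for all $k$, so $x\in e_R(W)$.

If $x\in e_R(W)$, then $B(R+r,\sigma x)\sbs W$ by \eqref{e.W}. For each
$y\in B(r,\sigma x)$, the compact ball $\bar B(R,y)$ thus lies in $W$, hence
in some $\sigma^{-k}(X)$, and so $y\in e_{t_k}(\sigma^{-k}(X))=X$. This shows
that $\sigma x\in e_r(X)=\sigma(X)$, that is, $x\in X$.
\end{proof}

\section{Further Questions}

Erosion can be defined with the balls of any norm on $\R^n$, and the proof of
Theorem~\ref{t.scale} goes through unchanged for the similarities of that
norm. Lemma~\ref{l.convex} can fail, however. In the plane with the maximum
norm, eroding the infinite cross $X=\{x:\min(\abs{x_1},\abs{x_2})\le1\}$ by
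$r<1$ gives $(1-r)X$.

\begin{question}
For a general norm on $\R^n$, what takes the place of Theorems~\ref{t.dec}
and~\ref{t.iso}?
\end{question}

\end{document}
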